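\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\def\SG{\mathcal{SG}}
\def\R{\mathbb{R}}
\def\E{\mathcal{E}}
\def\F{\mathcal{F}}
\def\N{\mathcal{N}}
\def\Rem{\mathcal{R}}
\def\eps{\varepsilon}
\def\Id{\mathrm{Id}}
\def\ind{\operatorname{ind}}

\begin{document}

\begin{center}
{\bf\LARGE Weyl's two-term law on smooth domains\\[4pt] in the Sierpinski gasket}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract.} Let $\Omega$ be the part of the Sierpinski gasket $\SG$ on one side of a $C^1$ curve, and let $\Gamma$ be the intersection of the curve with $\SG$. We prove that if $\Gamma$ is Minkowski measurable in dimension $\log 3/\log 2-1$, with Minkowski content $\sigma$, then the Dirichlet eigenvalue counting function satisfies
$$\rho^\Omega(\lambda)=\mu(\Omega)g(\log\lambda)\lambda^{\frac{\log3}{\log5}}-\Big(\int_\Gamma B(\nu(x),\log\lambda)\,d\sigma(x)+o(1)\Big)\lambda^{\frac{\log(3/2)}{\log5}}.$$
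Here $\nu$ is the normal to the curve, and $B$ is a universal function, periodic in its second variable, with positive mean. No self-similarity of the boundary is assumed. The hypothesis holds for almost every level curve of every $C^1$ function without critical points. For discs with any centre and almost every radius, the second term is non-zero and oscillates, and the spectral gaps of $\SG$ disappear: $\lambda_{k+1}/\lambda_k\to1$. In contrast, every half-plane of rational slope has spectral gaps, which proves a conjecture of Qiu, and almost every horizontal cut has no periodic second term of any order. The two-term law extends to a class of p.c.f.\ self-similar sets and does not use spectral decimation.

\section{Introduction}

The spectrum of the standard Laplacian on the Sierpinski gasket $\SG$ was determined by M. Fukushima and T. Shima \cite{FS}. It has two features that distinguish it from the spectrum of a Euclidean domain. First, the eigenvalue counting function satisfies
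\begin{equation}\label{KL}
\rho^0(\lambda)=g(\log\lambda)\lambda^{\log3/\log5}+O(1)
\end{equation}
with a non-constant $\log5$-periodic function $g$, see \cite{FS,KL,Ki1}. Second, there are \emph{spectral gaps}, which means that $\limsup\lambda_{k+1}/\lambda_k>1$. This paper studies what becomes of these two facts when $\SG$ is replaced by an open subset $\Omega$ with a Dirichlet boundary condition.

For a smooth Euclidean domain, H. Weyl conjectured that the counting function has a second term proportional to the area of the boundary. V. Ivrii \cite{Iv} proved this when the periodic billiard orbits have measure zero. M. V. Berry \cite{Be} proposed an analogue for fractals. In the modified form due to M. L. Lapidus \cite{La}, it says that a Minkowski measurable boundary produces a second term proportional to its Minkowski content. This is true on the line and false for general open sets in higher dimensions \cite{LP1,LP2}.

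On $\SG$ the first domains to be studied were the sets $\Omega_x$, $0<x\le1$, lying above the horizontal line at depth $x$ below the top vertex \cite{OS}. H. Qiu \cite{Q} described the spectrum of $\Omega_1$, the gasket without its bottom side. He conjectured that its counting function has a periodic second term of order $\lambda^{\log2/\log5}$ (Conjecture 8.2) and that its spectrum has gaps (Conjecture 8.3), and he raised the case of general $x$. N. Kajino \cite{Ka} obtained expansions of the heat trace for $\Omega_1$ and similar sets. Q. Gu and Qiu \cite{GQ} then proved two-term asymptotics of the counting function for domains in p.c.f.\ self-similar sets whose boundaries are graph-directed self-similar sets. Their class contains $\Omega_1$ and the cuts of $\SG$ by lines through two junction points.

In these results the boundary repeats itself, up to finitely many types, under the maps that generate the fractal, and this leads to a renewal equation. Here we treat the situation of Weyl's own conjecture, in which the boundary is a smooth curve with no relation to those maps. The following is a special case of our results. We write $\mu$ for the standard measure on $\SG$.

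\textbf{Theorem 1.1.} \emph{Let $y\in\R^2$ be arbitrary. For almost every $t>0$ such that the circle $|x-y|=t$ meets $\SG$, the domain $\Omega=\{x\in\SG:|x-y|<t\}$ satisfies}
$$\rho^\Omega(\lambda)=\mu(\Omega)g(\log\lambda)\lambda^{\log3/\log5}-\big(G_\Omega(\log\lambda)+o(1)\big)\lambda^{\log(3/2)/\log5}\quad\mbox{\emph{as }}\lambda\to\infty,$$
\emph{where $G_\Omega$ is bounded, $\log5$-periodic, non-constant and of positive mean. Moreover, $\lambda_{k+1}(\Omega)/\lambda_k(\Omega)\to1$.}

The main theorem, Theorem 3.2, is not an almost everywhere statement. It says that for every $C^1$ curve, Minkowski measurability in dimension $\dim\SG-1$ implies the two-term law, and it expresses $G_\Omega$ as the integral of a universal density against the Minkowski content. This is the analogue of the modified Weyl--Berry conjecture for smooth cuts of $\SG$, in the generic dimension of such cuts.

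The difficulty is that the second term depends on how the curve is placed inside each of the small cells that it crosses, whereas the Minkowski content records only the volume of a tube. We show that the volume determines the distribution of these positions. Any limiting distribution solves a convolution equation whose kernel is a projection of $\mu$. As in Wiener's Tauberian theorem, the only obstruction to uniqueness comes from the real zeros of the Fourier transform of the kernel. The relation between consecutive levels of cells removes this obstruction.

The paper is organized as follows. Section 2 collects the facts we need about the Laplacian. Section 3 states the results. In Section 4 we construct the boundary density, and in Section 5 we prove the two-term law. Section 6 treats the existence and positivity of the Minkowski content. In Section 7 we show that curved boundaries fill the gaps. In Section 8 we turn to rational cuts and prove Qiu's Conjecture 8.3 for all $\Omega_x$. Section 9 lists what remains open.

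\section{The Laplacian on $K$ and on its open subsets}

We refer to \cite{Ki2,St} for the basic theory. Let $K\subset\R^m$ be the attractor of the homotheties $F_ix=L^{-1}x+a_i$, $1\le i\le N$. We assume throughout that $N>L>1$, that $K$ is a connected p.c.f.\ self-similar set not contained in a hyperplane, and that it carries a regular harmonic structure whose weights all equal $r\in(0,1)$. Let $(\E,\F)$ be the associated form, $V_0$ the boundary of $K$, and $\mu$ the self-similar probability measure with weights $1/N$. Put
$$\gamma=\frac Nr,\qquad d=\frac{\log N}{\log L},\qquad \alpha=\frac{\log N}{\log\gamma},\qquad\beta=\frac{\log(N/L)}{\log\gamma}.$$
For $\SG$, with vertices $q_0,q_1,q_2$, we have $N=3$, $L=2$, $r=3/5$ and $\gamma=5$. The Vicsek set, the pentagasket, the Lindstr\o m snowflake and the higher dimensional gaskets are other examples.

We choose the origin so that $\int x\,d\mu=0$, and fix $T$ such that $K$ lies in the open ball of radius $T$ about $0$. For a word $w$ of length $n$ we write $F_wx=L^{-n}x+a_w$ and call $K_w=F_wK$ an \emph{$n$-cell}. Let $V_n=\bigcup_{|w|=n}F_wV_0$. An $n$-cell $K_w$ meets a bounded number of other $n$-cells, and only at points of $F_wV_0$. We have $\F\subset C(K)$, $\E(u)=r^{-1}\sum_i\E(u\circ F_i)$, and
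\begin{equation}\label{holder}
|u(x)-u(y)|^2\le Cr^n\E(u)\quad\mbox{if $x,y$ lie in a common $n$-cell.}
\end{equation}
The letters $c,C$ denote positive constants, and $\|\cdot\|$ is the norm of $L^2(\mu)$.

\textbf{Counting functions.} For a relatively open set $U\subset K$, let $\F_U$ consist of the $u\in\F$ that vanish on $(K\setminus U)\cup V_0$. Let $\lambda_1(U)\le\lambda_2(U)\le\cdots$ be the eigenvalues of $\E$ on $\F_U$, and $\rho^U(\lambda)$ the number of them not exceeding $\lambda$. Put $\rho^0=\rho^K$. Dropping the condition on $V_0$ changes $\rho^U$ by at most $\sharp V_0$.

Write $U_w=F_w^{-1}(U\cap K_w)$. The functions in $\F_U$ that vanish on $V_1$ form a subspace of codimension at most $\sharp V_1$, which is an orthogonal sum of copies of the spaces $\F_{U_i}$. As in \cite{KL}, the minimax principle gives
\begin{equation}\label{bracket}
0\le\rho^U(\gamma\lambda)-\sum_i\rho^{U_i}(\lambda)\le\sharp V_1 .
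\end{equation}
Taking $U=K$, we see that $\N(\lambda):=\lim_nN^{-n}\rho^0(\gamma^n\lambda)$ exists and is positive for $\lambda>0$, that $0\le\N-\rho^0\le C$, and that $\N(\gamma\lambda)=N\N(\lambda)$. Thus $\N(\lambda)=g(\log\lambda)\lambda^\alpha$ with $g$ of period $\log\gamma$, as in (\ref{KL}). Our object of study is the remainder
$$\Rem(U,\lambda):=\mu(U)\N(\lambda)-\rho^U(\lambda).$$
We call $K_w$ a \emph{cut cell} of $U$ if $U_w\ne\emptyset,K$, and a \emph{full cell} if $U_w=K$. Let $A_n(U)$ be the set of words of the cut $n$-cells.

\textbf{Lemma 2.1.} \emph{There is a constant $C$ such that for all $U$, $\lambda$ and $n$,}
\begin{align}
\Big|\Rem(U,\gamma\lambda)-\sum_i\Rem(U_i,\lambda)\Big|&\le C,\label{one}\\
\Big|\Rem(U,\gamma^n\lambda)-\sum_{w\in A_n(U)}\Rem(U_w,\lambda)\Big|&\le C\Big(1+\sum_{k<n}\sharp A_k(U)\Big).\label{many}
\end{align}

\emph{Proof.} The first bound follows from (\ref{bracket}) and $N\mu(U)=\sum_i\mu(U_i)$. For the second, apply the first to each cut cell of level less than $n$, and use $\Rem(\emptyset,\cdot)=0$ and $|\Rem(K,\cdot)|\le C$ for its uncut children. $\Box$

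\textbf{Resolvent kernels.} For $\Lambda>0$ put $\E_\Lambda(u)=\E(u)+\Lambda\|u\|^2$ and
$$k^U_\Lambda(x)=\sup\{u(x)^2:u\in\F_U,\ \E_\Lambda(u)\le1\}.$$
Define $k_\Lambda(x)$ in the same way with $\F$ in place of $\F_U$, so that $k_\Lambda^U\le k_\Lambda$. Expansion in eigenfunctions gives $\int_Uk_\Lambda^U\,d\mu=\sum_i(\Lambda+\lambda_i(U))^{-1}$. Test with the function that is harmonic on every $j$-cell, equals $1$ on a $j$-cell containing $x$, and vanishes at the other points of $V_j$. This gives
\begin{equation}\label{klow}
k_\Lambda(x)\ge cr^j\quad\mbox{for }x\in K,\ \Lambda\le\gamma^{j+1},\ j\ge0.
\end{equation}

\textbf{Spectral decimation.} This is needed only in Sections 7 and 8. Let $K=\SG$, and suppose that $\Lambda$ is not one of the $\lambda_i(K)$. For $\xi\in\R^{V_0}$ let $u_\xi$ solve $-\Delta u=\Lambda u$ with boundary values $\xi$. Define a symmetric $3\times3$ matrix $D(\Lambda)$ by its quadratic form $D(\Lambda)[\xi]=\E(u_\xi)-\Lambda\|u_\xi\|^2$.

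\textbf{Lemma 2.2.} \emph{There is a non-degenerate compact interval $I\subset(0,\infty)$ such that no $5^jI$ contains an eigenvalue $\lambda_i(K)$. In particular $\N$ is constant on $I$. For $\Lambda\in5^jI$ and $j\ge0$,}
$$D(\Lambda)=h(\Lambda)\Id+O(2^{-j}),\qquad h(\Lambda)=O((5/3)^j),\qquad D'(\Lambda)\le-c\,3^{-j}\Id .$$

\emph{Proof.} By symmetry the diagonal entries of $D$ have a common value $h$, and the other entries have a common value, which we write as $-2h/(4-x)$. Then $x(\Lambda)=\frac23\Lambda+O(\Lambda^2)$ near $0$. Eliminating the three points of $V_1\setminus V_0$ gives, with $x=x(\Lambda)$,
$$x(5\Lambda)=x(5-x),\qquad h(5\Lambda)=\frac53\Big(1-\frac4{(2-x)(5-x)}\Big)h(\Lambda).$$
So $x(5^{-n}\Lambda)$ is the level $n$ graph eigenvalue of spectral decimation. By \cite{FS}, $\Lambda$ can be an eigenvalue only if $x(5^{-n}\Lambda)\in\{2,5,6\}$ for some $n\ge1$.

Using the inverse branch of $x(5-x)$ that fixes $0$, choose $I$ with $x(I)=[2.4,2.5]$ and $x(5^{-n}I)\subset(0,2)$ for $n\ge1$. Then $x(5I)\subset[6.24,6.25]$, and $x\le-2^{2^{j-1}}$ on $5^jI$ for $j\ge2$. This proves all the assertions except the last.

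For the last, note that $D'(\Lambda)[\xi]=-\|u_\xi\|^2$. Averaging (\ref{holder}) over the three corner cells of level $j+k$ gives
$$|\xi|^2\le C(3/5)^{j+k}\E(u_\xi)+C3^{j+k}\|u_\xi\|^2 .$$
Also $\E(u_\xi)=D(\Lambda)[\xi]+\Lambda\|u_\xi\|^2\le C(5/3)^j|\xi|^2+C5^j\|u_\xi\|^2$. With a large fixed $k$ we get $|\xi|^2\le C3^j\|u_\xi\|^2$. $\Box$

\section{The second term and the spectral gaps of a smooth cut}

In this section we state the results. The proofs occupy Sections 4 to 8.

\subsection{The second term}

\textbf{Definition 3.1.} \emph{A $C^1$ cut of $K$ is a set $\Omega=\{x\in K:\Phi(x)<0\}$, where $\Phi:\R^m\to\R$ is continuous, and is $C^1$ with $\nabla\Phi\neq0$ near $\Gamma=K\cap\{\Phi=0\}$.}

Near $\Gamma$ we put $\nu=\nabla\Phi/|\nabla\Phi|$. We let $\delta$ be $\Phi$ divided by a positive continuous function that equals $|\nabla\Phi|$ near $\Gamma$. To first order, $\delta$ is the signed distance to the hypersurface $\{\Phi=0\}$.

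\textbf{Definition 3.2.} \emph{The cut is Minkowski measurable, with content $\sigma$, if the measures}
$$\eps^{-1}\mu|_{\{-\eps<\delta\le0\}}\quad\mbox{\emph{and}}\quad\eps^{-1}\mu|_{\{0<\delta\le\eps\}}$$
\emph{converge weakly to the same finite measure $\sigma$ as $\eps\downarrow0$.}

The measure $\sigma$ is carried by $\Gamma$ and may be zero. Since $\mu$ is $d$-dimensional, the normalization $\eps^{-1}$ corresponds to Minkowski dimension $d-1$.

The coefficient of the second term is defined by flat cuts. For a unit vector $\nu$ let $H(\nu,t)=\{x\in K:x\cdot\nu<t\}$, let $\mu_\nu$ be the image of $\mu$ under $x\mapsto x\cdot\nu$, and put
$$b_0(\nu,\lambda)=\int_{-T}^T\Rem(H(\nu,t),\lambda)\,dt,\qquad b(\nu,\lambda)=\lim_{j\to\infty}(L/N)^jb_0(\nu,\gamma^j\lambda).$$
We call $K$ \emph{symmetric} if the orthogonal maps that preserve $K$, $\mu$ and $(\E,\F)$ have no common fixed vector other than $0$. All the examples named in Section 2, with their standard forms, are symmetric.

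\textbf{Theorem 3.1.} \emph{The limit exists, $|b-b_0|\le C$, and $b(\nu,\lambda)=B(\nu,\log\lambda)\lambda^\beta$. The function $B(\nu,s)$ is bounded, has period $\log\gamma$ in $s$, and is continuous in $\nu$ uniformly in $s$. If $K$ is symmetric, the mean of $B(\nu,\cdot)$ is at least a positive constant independent of $\nu$.}

The following is our main result.

\textbf{Theorem 3.2.} \emph{Every Minkowski measurable $C^1$ cut $\Omega$ of $\SG$ satisfies}
\begin{equation}\label{main}
\rho^\Omega(\lambda)=\mu(\Omega)g(\log\lambda)\lambda^\alpha-G_\Omega(\log\lambda)\lambda^\beta+o(\lambda^\beta),\qquad G_\Omega(s)=\int_\Gamma B(\nu(x),s)\,d\sigma(x),
\end{equation}
\emph{as $\lambda\to\infty$. For general $K$ there is a countable set $\Xi$ of unit vectors, depending only on the maps $F_i$, such that (\ref{main}) holds for every Minkowski measurable $C^1$ cut with $\sigma\{x:\nu(x)\in\Xi\}=0$.}

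Although $g$ may be discontinuous, no values of $\lambda$ are excluded in (\ref{main}).

Next let $\Phi$ be continuous on $\R^m$, and let $J\subset\Phi(K)$ be an open interval such that $\Phi$ is $C^1$ with $\nabla\Phi\ne0$ near $K\cap\Phi^{-1}(J)$. For $t\in J$ consider the cut $\Omega(t)=K\cap\{\Phi<t\}$.

\textbf{Theorem 3.3.} \emph{For almost every $t\in J$, the cut $\Omega(t)$ is Minkowski measurable, with content $\sigma_t$ say. Each $\mu$-null Borel set is $\sigma_t$-null for almost every $t$.}

Hence on $\SG$ the law (\ref{main}) holds for almost every level of $\Phi$. On a general $K$ it does so whenever $\nu(x)\notin\Xi$ for $\mu$-almost every $x\in\Phi^{-1}(J)$, for instance for half-spaces in all but countably many directions. The next theorem shows that the second term is present.

\textbf{Theorem 3.4.} \emph{Let $K=\SG$. Then $\sigma_t\ne0$ for almost every $t\in J$ in each of the following cases:}

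\emph{(1) $\Phi$ is $C^2$ near $K\cap\Phi^{-1}(J)$, and its level curves have non-zero curvature there;}

\emph{(2) $\Phi(x)=x\cdot\nu$, and $\mu_\nu$ is absolutely continuous.}

By Marstrand's projection theorem (see \cite{Ma}), case (2) covers almost every $\nu$. Case (1) covers concentric discs, and the dilates of any $C^2$ convex domain of positive curvature about an interior point.

\subsection{Spectral gaps}

Here $K=\SG$. Let $\kappa(\nu)$ be the largest of the three numbers $q_i\cdot\nu$ minus the second largest. It vanishes only when $\nu$ is one of the three outer normals of the triangle $q_0q_1q_2$.

\textbf{Theorem 3.5.} \emph{Let $\Omega$ be a Minkowski measurable $C^1$ cut of $\SG$ with $\int\kappa(\nu(x))\,d\sigma>0$. Then for all $0<\lambda<\lambda'$,}
\begin{equation}\label{fill}
\liminf_{n\to\infty}\,(2/3)^n\big(\rho^\Omega(5^n\lambda')-\rho^\Omega(5^n\lambda)\big)>0 .
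\end{equation}
\emph{Moreover, $\lambda_{k+1}(\Omega)/\lambda_k(\Omega)\to1$, and $G_\Omega$ is not constant. In both cases of Theorem 3.4, these conclusions hold for $\Omega(t)$ for almost every $t\in J$.}

Theorem 1.1 follows from Theorems 3.1 to 3.5 with $\Phi(x)=|x-y|$.

We call $\nu$ \emph{rational} if it is orthogonal to a non-zero vector of the lattice $\mathbb Z(q_1-q_0)+\mathbb Z(q_2-q_0)$. In such a direction almost every slice of $\SG$ has dimension less than $d-1$ \cite{BFS}. The spectra are also different. Recall that $\Omega_x=H(\nu,t)$, where $\nu$ is the outer normal of the side $q_1q_2$ and $t=(1-x)q_0\cdot\nu+xq_1\cdot\nu$.

\textbf{Theorem 3.6.} \emph{(1) If $\nu$ is rational, then every non-empty $\Omega=H(\nu,t)$ satisfies}
$$\limsup_{k\to\infty}\lambda_{k+1}(\Omega)/\lambda_k(\Omega)>1 .$$
\emph{In particular this holds for every $\Omega_x$, $0<x\le1$.}

\emph{(2) For almost every $x$, there are no $\theta\in\R$ and no bounded $\log5$-periodic function $G\not\equiv0$ such that $\Rem(\Omega_x,\lambda)=(G(\log\lambda)+o(1))\lambda^\theta$.}

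The case $\Omega_1$ of part (1) is Conjecture 8.3 of \cite{Q}.

\section{The boundary density}

We begin with a lower bound for an average of the remainder.

\textbf{Lemma 4.1.} \emph{There is an integer $k$ with the following property. Let $\gamma^j\le\Lambda\le\gamma^{j+1}$ with $j\ge0$, let $U\subset K$ be open, and let $Y$ be the union of the $(j+k)$-cells that meet $K\setminus U$. Then, with $\bar k_\Lambda=\int_Kk_\Lambda\,d\mu$,}
\begin{equation}\label{stielt}
\int_0^\infty\Rem(U,\lambda)\frac{\Lambda\,d\lambda}{(\Lambda+\lambda)^2}\ge\Lambda\int_U(\bar k_\Lambda-k_\Lambda)\,d\mu+cN^j\mu(U\cap Y)-C .
\end{equation}

\emph{Proof.} The counting function of $(\E,\F)$ differs from $\N$ by $O(1)$. Hence the left side equals $\Lambda\int_U(\bar k_\Lambda-k^U_\Lambda)\,d\mu+O(1)$. By (\ref{holder}), $k_\Lambda^U\le Cr^{j+k}$ on $Y$. If $k$ is large, (\ref{klow}) then gives $\Lambda(k_\Lambda-k_\Lambda^U)\ge c\gamma^jr^j=cN^j$ on $Y$. Elsewhere $k_\Lambda-k_\Lambda^U\ge0$. $\Box$

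\emph{Proof of Theorem 3.1.} We have $H(\nu,t)_i=H(\nu,L(t-a_i\cdot\nu))$. As $t$ runs over $[-T,T]$, the number $L(t-a_i\cdot\nu)$ runs over a bounded interval containing the projection $\{x\cdot\nu:x\in K\}$. For $s$ outside that projection, $H(\nu,s)$ is $\emptyset$ or $K$, and its remainder is bounded. Integrating (\ref{one}) in $t$ therefore gives
$$|b_0(\nu,\gamma\lambda)-(N/L)\,b_0(\nu,\lambda)|\le C .$$
Since $N>L$, the limit $b$ exists uniformly in $(\nu,\lambda)$. It satisfies $|b-b_0|\le C$ and $b(\nu,\gamma\lambda)=(N/L)b(\nu,\lambda)$. Thus $B$ is periodic, and it is bounded because $b_0$ is bounded for $1\le\lambda\le\gamma$.

With $\eps=T|\nu-\nu'|$ we have $H(\nu,t-\eps)\subset H(\nu',t)\subset H(\nu,t+\eps)$. Both $\mu(U)$ and $\rho^U$ increase with $U$, so $|b_0(\nu,\lambda)-b_0(\nu',\lambda)|\le C\N(\lambda)|\nu-\nu'|$. Together with the uniform convergence, this proves the continuity statement.

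Now let $K$ be symmetric. Apply (\ref{stielt}) to $U=H(\nu,t)$ and integrate over $|t|\le T$. The first term on the right contributes
$$\Lambda\int_K(T-x\cdot\nu)(\bar k_\Lambda-k_\Lambda(x))\,d\mu=\Lambda\,\nu\cdot\int_Kx\,k_\Lambda(x)\,d\mu=0,$$
since the last integral is a vector fixed by all the symmetries. A point $x$ of a $(j+k)$-cell $K_w$ lies in $U\cap Y$ when $x\cdot\nu<t\le\max_{y\in K_w}y\cdot\nu$. So the integral of $\mu(U\cap Y)$ is at least $L^{-j-k}\max_{y\in K}y\cdot\nu$. This is at least $cL^{-j}$, because $\mu$ has barycentre $0$ and $K$ lies in no hyperplane. Put $\Lambda=\gamma^js$, multiply by $(L/N)^j$ and let $j\to\infty$. We obtain
$$\int_0^\infty B(\nu,\log s+\log y)\frac{y^\beta\,dy}{(1+y)^2}\ge c,\qquad1\le s\le\gamma .$$
Note that $\beta<1$. Averaging over $\log s$ gives the lower bound for the mean. $\Box$

\section{The two-term law}

We use the convention $\widehat\mu(\eta)=\int e^{-2\pi i\eta\cdot x}d\mu(x)$. Then
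$$\widehat\mu(\eta)=\prod_{k\ge0}P(L^{-k}\eta),\qquad P(\eta)=\frac1N\sum_{l=1}^Ne^{-2\pi i\eta\cdot a_l},$$
and $\widehat\mu(\eta)=0$ only if one of the factors vanishes. Let $\Xi$ be the set of unit vectors $\nu$ for which some $\xi\in\R$ satisfies both
$$\widehat\mu(\xi\nu)=0\quad\mbox{and}\quad\prod_{k\ge1}|P(L^k\xi\nu)|>0 .$$

\textbf{Lemma 5.1.} \emph{The set $\Xi$ is countable. For $\SG$ it is empty.}

\emph{Proof.} If $\prod_{k\ge1}|P(L^k\eta)|>0$, then $|P(L^k\eta)|\to1$. So for each $u=\eta\cdot(a_l-a_1)$ there are integers $n_k$ with $L^ku-n_k\to0$. For large $k$, $n_{k+1}$ is the integer nearest to $Ln_k$, and $u=\lim L^{-k}n_k$. This leaves countably many values of $u$. The vectors $a_l-a_1$ span $\R^m$, so there are countably many such $\eta$.

On $\SG$, the equation $P(\eta)=0$ says that three unimodular numbers have sum zero. They are then $z,\omega z,\omega^2z$ with $\omega=e^{2\pi i/3}$, and their squares also have sum zero. Thus $P(\eta)=0$ implies $P(2\eta)=0$. It follows that $\widehat\mu(\eta)=0$ implies $P(2\eta)=0$. $\Box$

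\textbf{Lemma 5.2.} \emph{Let $\nu\notin\Xi$. Let $M_0,M_1,\dots$ be positive Radon measures on $\R$ such that each $M_j*\mu_\nu$ is Lebesgue measure, and}
\begin{equation}\label{refine}
\int\varphi\,dM_0=(L/N)^j\sum_{|v|=j}\int\varphi\big(L^j(s+\nu\cdot a_v)\big)\,dM_j(s),\qquad\varphi\in C_c(\R).
\end{equation}
\emph{Then $M_0$ is Lebesgue measure.}

\emph{Proof.} Since $\mu_\nu$ is a probability measure on $[-T,T]$, every unit interval has $M_j$-measure at most $2T+1$. So $M_j$ is tempered, and (\ref{refine}) extends to Schwartz functions.

The entire function $\xi\mapsto\widehat\mu(\xi\nu)$ has a discrete set $Z$ of real zeros, and its product with $\widehat{M_j}$ is the unit mass at $0$. Hence $\widehat{M_j}$ is supported on $Z\cup\{0\}$, and near $0$ it is the unit mass. The convolution of $M_j$ with any Schwartz function is bounded, so $\widehat{M_j}$ contains no derivatives of point masses. Let $c_j(\xi)$ be its mass at $\xi$.

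Fix $j$ and $\xi$. If $\chi\ge0$ is a Schwartz function with $\int\chi=1$, and $\widehat\chi$ is supported close enough to $0$, then
$$c_j(\xi)=\int\chi(s)e^{-2\pi i\xi s}\,dM_j(s),\qquad1=c_j(0)=\int\chi\,dM_j .$$
Therefore $|c_j(\xi)|\le1$. Taking $\varphi(s)=\chi(s)e^{-2\pi i\xi s}$ in (\ref{refine}), with the support of $\widehat\chi$ small enough, gives
$$c_0(\xi)=c_j(L^j\xi)\,N^{-j}\sum_{|v|=j}e^{-2\pi iL^j\xi\nu\cdot a_v}=c_j(L^j\xi)\prod_{k=1}^jP(L^k\xi\nu).$$
For $\xi\in Z$ the product tends to $0$, because $\nu\notin\Xi$. So $c_0$ vanishes on $Z$. $\Box$

For the rest of the section, let $\Omega$ be a Minkowski measurable $C^1$ cut with $\sigma\{\nu\in\Xi\}=0$. By compactness, for each fixed $S$ we have
\begin{equation}\label{lin}
\delta(x+\eps y)=\delta(x)+\eps\,\nu(x)\cdot y+o(\eps)\quad\mbox{as }\eps\to0,
\end{equation}
uniformly for $\operatorname{dist}(x,K)\le S\eps$, $|\delta(x)|\le S\eps$ and $|y|\le S$. Such points $x$ approach $\Gamma$ uniformly.

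For $|w|=n$, the number $s_w=L^n\delta(a_w)$ measures the position of the cut relative to the cell $K_w$. Define measures $\tau_n$ on $\R^m\times\R$ by
$$\int\varphi\,d\tau_n=(L/N)^n\sum_{|w|=n}\varphi(a_w,s_w).$$

\textbf{Proposition 5.1.} \emph{The measures $\tau_n$ converge vaguely to $\sigma\otimes ds$.}

\emph{Proof.} If $|s_w|\le S$ and $n$ is large, then $|\delta|\le(S+T)L^{-n}$ on $K_w$ by (\ref{lin}). Hence
\begin{equation}\label{count}
\tau_n(\R^m\times[-S,S])\le L^n\mu\{|\delta|\le(S+T)L^{-n}\}=O(1).
\end{equation}
Every subsequence therefore has a further subsequence along which $\tau_{n-j}$ converges vaguely, for each $j\ge0$, to a measure $M_j$ on $\Gamma\times\R$. We must show that $M_0=\sigma\otimes ds$.

By Definition 3.2, $\eps^{-1}\mu|_{\{a\eps<\delta\le a'\eps\}}\to(a'-a)\sigma$ for all $a<a'$. So for $\varphi\in C_c(\R^m\times\R)$, the left side of the identity
$$L^n\int\varphi(x,L^n\delta(x))\,d\mu(x)=(L/N)^n\sum_{|w|=n}\int\varphi\big(F_wy,L^n\delta(F_wy)\big)\,d\mu(y)$$
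tends to $\iint\varphi\,d\sigma\,ds$. Replace $n$ by $n-j$, and use (\ref{lin}) and (\ref{count}) on the right side. We get
\begin{equation}\label{conv}
\iint\varphi\,d\sigma\,ds=\iint\varphi(x,s+\nu(x)\cdot y)\,d\mu(y)\,dM_j(x,s).
\end{equation}
For $|w|=n-j$ and $|v|=j$ we have $a_{wv}=a_w+L^{j-n}a_v$. So $s_{wv}=L^j(s_w+\nu(a_w)\cdot a_v)+o(1)$ when either $s_w$ or $s_{wv}$ is bounded. This gives
\begin{equation}\label{ref2}
\int\varphi\,dM_0=(L/N)^j\sum_{|v|=j}\int\varphi\big(x,L^j(s+\nu(x)\cdot a_v)\big)\,dM_j(x,s).
\end{equation}

Both (\ref{conv}) and (\ref{ref2}) are identities between measures. By (\ref{conv}), $\sigma(E)=0$ implies $M_j(E\times\R)=0$. Thus we can disintegrate $dM_j=dM_{j,x}(s)\,d\sigma(x)$. By uniqueness of disintegration, for $\sigma$-almost every $x$ the measures $M_{j,x}$, $j\ge0$, satisfy the hypotheses of Lemma 5.2 with $\nu=\nu(x)$. Hence $M_{0,x}$ is Lebesgue measure. $\Box$

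The remainder is a discontinuous function of the position of the cut. The next lemma uses monotonicity to handle this uniformly in the spectral parameter.

\textbf{Lemma 5.3.} \emph{As $n\to\infty$, uniformly for $\Lambda$ in bounded sets,}
$$(L/N)^n\sum_{|w|=n,\ -T\le s_w<T}\Rem(\Omega_w,\Lambda)\longrightarrow\int_\Gamma b_0(\nu(x),\Lambda)\,d\sigma(x).$$

\emph{Proof.} After division by a constant, each of the two terms of $\Rem(U,\Lambda)$ is an increasing function $\Psi(U)$ with values in $[0,1]$. It suffices to show, uniformly in such $\Psi$, that
\begin{equation}\label{riemann}
(L/N)^n\sum_{-T\le s_w<T}\Psi(\Omega_w)-\int_\Gamma\int_{-T}^T\Psi\big(H(\nu(x),-s)\big)\,ds\,d\sigma(x)\longrightarrow0 .
\end{equation}
Let $\eps=T/p$ with $p$ a positive integer. Divide a neighbourhood of $\Gamma$ into finitely many Borel sets $E_l$ with $\sigma(\partial E_l)=0$, such that $|\nu-\nu_l|\le\eps/T$ on $E_l$ for some unit vector $\nu_l$. Put $Q_{l,k}=E_l\times[k\eps,(k+1)\eps)$ for $-p\le k<p$.

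If $(x,s)\in Q_{l,k}$, then $H(\nu(x),-s)$ lies between $H(\nu_l,-(k+3)\eps)$ and $H(\nu_l,-(k-2)\eps)$. By (\ref{lin}), so does $\Omega_w$ if $(a_w,s_w)\in Q_{l,k}$ and $n$ is large. The differences of $\Psi$ on these pairs of sets have sum at most $5$ over $k$. Hence the modulus of (\ref{riemann}) is at most
$$\sum_{l,k}|\tau_n(Q_{l,k})-\eps\sigma(E_l)|+5\eps\sigma(\Gamma).$$
The sum tends to $0$ by Proposition 5.1, and $\eps$ is arbitrarily small. $\Box$

\emph{Proof of Theorem 3.2.} By Lemma 5.1, the assertion for $\SG$ is a case of the general one. A cut cell is connected, so it meets $\Gamma$. By (\ref{lin}), $|s_w|<T$ for $w\in A_n(\Omega)$ and large $n$. By (\ref{count}), the number of words with $|s_w|\le T$ is $O((N/L)^n)$. Those among them that are not cut have bounded remainders. Since $N>L$, the bound (\ref{many}) gives, uniformly in $\Lambda>0$,
$$\Rem(\Omega,\gamma^n\Lambda)=\sum_{-T\le s_w<T}\Rem(\Omega_w,\Lambda)+O((N/L)^n).$$
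Fix $j$, and write a large $\lambda$ as $\gamma^n\Lambda$ with $\gamma^j\le\Lambda<\gamma^{j+1}$. Use Lemma 5.3, the bound $|b-b_0|\le C$, and the identity $(N/L)^nb(\nu,\Lambda)=b(\nu,\lambda)$. For all sufficiently large $\lambda$ we obtain
$$\Big|\Rem(\Omega,\lambda)-\int_\Gamma b(\nu(x),\lambda)\,d\sigma\Big|\le C(N/L)^n\le C(L/N)^j\lambda^\beta,$$
where $C$ does not depend on $j$. Since $j$ is arbitrary, (\ref{main}) follows. $\Box$

\section{Minkowski content of level sets}

\emph{Proof of Theorem 3.3.} For $\psi\in C(K)$, the function $t\mapsto\int_{\{\Phi\le t\}}\psi\,d\mu$ has bounded variation. For almost every $t$ it is differentiable at $t$ for all $\psi$ in a countable dense set containing $1$. At such a point $t$ there is a finite measure $\sigma_t'$ on $K\cap\{\Phi=t\}$ such that
$$\eps^{-1}\mu|_{\{t+a\eps<\Phi\le t+a'\eps\}}\to(a'-a)\sigma'_t\quad\mbox{weakly, for all }a<a' .$$
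Equivalently, the image of $\eps^{-1}\mu$ under $x\mapsto(x,(\Phi(x)-t)/\eps)$ tends vaguely to $\sigma_t'\otimes ds$. The change of variables $(x,s)\mapsto(x,s/|\nabla\Phi(x)|)$ shows that $\Omega(t)$ is Minkowski measurable, with $\sigma_t=|\nabla\Phi|\sigma'_t$.

The integral of the derivative of an increasing function is at most its increment. So $\int_J\sigma'_t\,dt\le\mu$ as measures, which proves the second assertion. $\Box$

Now let $K=\SG$. Then $\mu$ gives mass at most $C\ell^d$ to balls of radius $\ell$, and $d>3/2$. Let $J_+$ be the set of points at which $t\mapsto\mu\{\Phi\le t\}$ has a finite positive derivative. By the preceding proof, we must show that $J\setminus J_+$ is null. We combine the classical $L^2$ method for projections (see \cite{Ma}) with $L^1$ bounds on Littlewood--Paley pieces. Such bounds are also used to prove absolute continuity in \cite{ARW,JS}.

For $e_\theta=(\cos\theta,\sin\theta)$ and $j\ge0$, put
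$$E_j(\theta)=\int_{2^j\le|\xi|\le2^{j+1}}|\widehat\mu(\xi e_\theta)|^2\,d\xi,$$
and define $\widetilde E_j$ in the same way with $|\widehat\mu|^2+|\nabla\widehat\mu|^2$ as integrand. Since $|E_j'|\le2^{j+1}\widetilde E_j$, every interval $A$ of length $\ell\le2^{-j}$ satisfies
\begin{equation}\label{sob}
\sup_AE_j\le3\ell^{-1}\int_A\widetilde E_j\,d\theta .
\end{equation}
The bound on balls and Plancherel's theorem give $\int_{|\eta|\le R}(|\widehat\mu|^2+|\nabla\widehat\mu|^2)\,d\eta\le CR^{2-d}$ for $R\ge1$. Hence $\int\widetilde E_j\,d\theta\le C2^{j(1-d)}$. Let $\mathcal M$ be the Hardy--Littlewood maximal operator on the circle. Call $\theta$ \emph{good} if
$$\sup_j\,(j+1)^{-2}\,2^{j(d-1)}\mathcal M\widetilde E_j(\theta)<\infty .$$
By the weak type inequality and the Borel--Cantelli lemma, almost every $\theta$ is good.

Write $\nu(x)=e_{\theta(x)}$. In case (1) of Theorem 3.4, $\theta$ is $C^1$, and $\nabla\theta\ne0$ because the curvature is the derivative of $\theta$ along the level curve.

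\textbf{Lemma 6.1.} \emph{Let $x\in K\cap\Phi^{-1}(J)$. Suppose that we are in case (2), or that we are in case (1) and $\theta(x)$ is good. Then $J_+$ has positive upper density at $\Phi(x)$.}

\emph{Proof.} For large $n$ choose an $n$-cell $K_w\ni x$. Let $\Phi_n=2^n(\Phi\circ F_w-\Phi(x))$, and let $\pi_n$ be the image of $\mu$ under $\Phi_n$. Constants may depend on $x$ but not on $n$. We claim that $\pi_n$ is absolutely continuous, and that every Borel set carrying it has Lebesgue measure at least $c$.

The claim implies the lemma. Indeed, the image of $\mu|_{K_w}$ under $\Phi$ is then absolutely continuous and dominated by the image of $\mu$. So it is carried by the part of $J_+$ within $C2^{-n}$ of $\Phi(x)$, and this part has measure at least $c2^{-n}$.

In case (2), $\pi_n$ is a translate of $\mu_\nu$, and the claim is clear. Consider case (1). Let $\vartheta$ be the image of $\mu$ under $\theta\circ F_w$. It is supported within $C2^{-n}$ of $\theta(x)$. Since $\nabla\theta(x)\ne0$, the preimage in $K$ of an interval of length $\ell\le2^{-n}$ is covered by $C(2^n\ell)^{-1}$ balls of radius $2^n\ell$. So the interval has $\vartheta$-measure at most $C(2^n\ell)^{d-1}$. Sum (\ref{sob}) over intervals of length $\ell=2^{-\max(j,n)}$ to get
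\begin{equation}\label{avg}
\int E_j\,d\vartheta\le C(2^n\ell)^{d-2}\mathcal M\widetilde E_j(\theta(x))\le C(j+1)^22^{j(3-2d)}\le C2^{-j/10}.
\end{equation}

Let $\chi$ be a Schwartz function that generates a Littlewood--Paley decomposition, with $\widehat\chi$ supported in $\{1/2\le|\xi|\le2\}$. Write $\chi_R(s)=R\chi(Rs)$. For large $k$ put $l=\lceil2k/3\rceil$. The measure $\pi_n$ is the average, over $|v|=l$, of the images of $\mu$ under $\Phi_n\circ F_v$. On the convex hull of $K$ we have $c\le|\nabla\Phi_n|\le C$, and the second derivatives of $\Phi_n$ are bounded. Thus for any $z\in K_v$,
$$\Phi_n(F_vy)=\mbox{const}+2^{-l}\nabla\Phi_n(z)\cdot y+O(4^{-l}).$$
Dropping the error term changes the convolution of the image measure with $\chi_{2^k}$ by $O(2^k4^{-l})=O(2^{-k/3})$ in $L^1$. For the remaining affine map, the $L^1$ norm of this convolution is $\|\chi_R*\mu_{e_\theta}\|_{L^1}$, where $\theta=\theta(F_wz)$ and $R=2^{k-l}|\nabla\Phi_n(z)|\asymp2^{k/3}$. Using the Cauchy--Schwarz inequality on $[-2T,2T]$ and the decay of $\chi$ outside, we find
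$$\|\chi_R*\mu_{e_\theta}\|_{L^1}\le C\Big(\sum_{|j-k/3|\le C}E_j(\theta)\Big)^{1/2}+CR^{-1}.$$
Average over $z$ with respect to $\mu$ and apply (\ref{avg}). This gives $\|\chi_{2^k}*\pi_n\|_{L^1}\le C2^{-k/60}$. The part of $\pi_n$ with frequencies below $2^k$ has density at most $C2^k$. Hence for every Borel set $A$ and every large $k$,
$$\pi_n(A)\le C2^k|A|+C2^{-k/60},$$
and the claim follows. $\Box$

\emph{Proof of Theorem 3.4.} The set $J_+$ has density $0$ at almost every point of its complement. So it suffices to show that almost every $t\in J$ equals $\Phi(x)$ for some $x$ as in Lemma 6.1. In case (2) this holds for every $t\in J$.

In case (1), let $t\in J$ lie outside the countable set $\Phi(\bigcup_nV_n)$. For large $n$, the function $\Phi-t$ takes both signs on $V_n$. Since the level $n$ graph is connected, it takes both signs at the vertices of some $n$-cell. So it vanishes on two sides of that cell. For large $n$ the vector $\nabla\theta$ is nearly constant on the cell and bounded away from $0$. Hence along one of these two sides the derivative of $\theta$ has no zero.

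Thus $t\in\Phi(S)$ for one of countably many segments $S\subset\SG$ on which $\Phi$ is $C^1$ and $\theta$ has non-vanishing derivative. On each such segment, the points where $\theta$ is not good have length zero, and so does their image under $\Phi$. $\Box$

\section{Filling of the gaps}

In this section $K=\SG$. As a straight boundary sweeps across the gasket, all eigenvalues below a gap must pass through it. We show that they cannot do so quickly. An argument of this kind is used for periodic Schr\"odinger operators cut at an angle in \cite{HK,Go}.

\textbf{Lemma 7.1.} \emph{Let $0<\lambda<\lambda'$. There is an integer $l$ such that for all $\nu$, $t$ and $j\ge0$,}
$$\rho^{H(\nu,t)}(5^j\lambda')\ge\rho^{H(\nu,\,t+\kappa(\nu)2^{-j-l})}(5^j\lambda).$$

\emph{Proof.} We may assume that $\kappa(\nu)>0$ and that $q_0\cdot\nu$ is the largest of the $q_i\cdot\nu$. Put $U=H(\nu,t)$, $U'=H(\nu,t+\kappa(\nu)2^{-j-l})$ and $\Lambda=5^j$.

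Let $x\in K\setminus U$, and let $K_w\ni x$ be a $(j+l)$-cell. If $F_wq_0\in V_0$, put $z=F_wq_0$. Otherwise $F_wq_0=F_{w'}q_i$ for another cell $K_{w'}$ and some $i\ne0$, and we put $z=F_{w'}q_0$. In the second case $z\cdot\nu\ge x\cdot\nu+\kappa(\nu)2^{-j-l}$. So in both cases $z\in(K\setminus U')\cup V_0$, and $x,z$ lie in equal or adjacent $(j+l)$-cells.

Let $\mathcal G$ and $\mathcal G'$ be the resolvents at $\Lambda$ of the forms on $\F_U$ and $\F_{U'}$, regarded as operators on $L^2(K,\mu)$. Let $\psi$ minimize $\E_\Lambda$ among the functions in $\F$ with $\psi(z)=1$. Then $0\le\psi\le1$, and $\E(\psi)\le1/k_\Lambda(z)\le C(5/3)^j$ by (\ref{klow}). The non-negative function $u=\Lambda^{-1}(1-\psi)$ satisfies $\E_\Lambda(u,\varphi)=\int\varphi\,d\mu$ for all $\varphi\in\F_{U'}$. By the maximum principle and (\ref{holder}),
$$\mathcal G'1(x)\le u(x)\le C5^{-j}(3/5)^{l/2}.$$

This holds for every $x\notin U$. The function $\mathcal G'1-\mathcal G1$ is $\E_\Lambda$-orthogonal to $\F_U$, so the maximum principle gives the same bound for it on all of $K$. The operator $\mathcal G'-\mathcal G$ is symmetric and preserves positivity. By the Schur test, its norm on $L^2$ is at most $C5^{-j}(3/5)^{l/2}$. Hence, if $\lambda_k(U')\le5^j\lambda$, the $k$-th largest eigenvalue of $\mathcal G$ is at least
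$$5^{-j}\big((1+\lambda)^{-1}-C(3/5)^{l/2}\big)\ge5^{-j}(1+\lambda')^{-1},$$
provided that $l$ is large. This means that $\lambda_k(U)\le5^j\lambda'$. $\Box$

\emph{Proof of Theorem 3.5.} Since $\sigma\ne0$, we have $\mu(\Omega)>0$. If $\N(\lambda')>\N(\lambda)$, then (\ref{fill}) follows from the leading term of (\ref{main}).

Suppose that $\N(\lambda')=\N(\lambda)$, and integrate Lemma 7.1 over $|t|\le T$. The set $H(\nu,t)$ is empty for $t$ near $-T$ and equals $K$ for $t\ge T$. So for large $j$,
$$b_0(\nu,5^j\lambda')\le b_0(\nu,5^j\lambda)-\kappa(\nu)2^{-j-l}\rho^0(5^j\lambda).$$
Multiplying by $(2/3)^j$ and passing to the limit gives
\begin{equation}\label{decr}
b(\nu,\lambda')\le b(\nu,\lambda)-2^{-l}\kappa(\nu)\N(\lambda).
\end{equation}
By (\ref{main}), the left side of (\ref{fill}) equals $\int_\Gamma(b(\nu(x),\lambda)-b(\nu(x),\lambda'))\,d\sigma$, which is positive by (\ref{decr}).

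Applying (\ref{fill}) to the intervals of an arbitrarily fine finite partition of $[1,5]$, we get $\lambda_{k+1}/\lambda_k\to1$. By Theorem 3.1, $G_\Omega$ has positive mean. If it were constant, $G_\Omega(\log\lambda)\lambda^\beta$ would be increasing. But by (\ref{decr}), this function is strictly decreasing on the interval $I$ of Lemma 2.2.

It remains to check the hypothesis in the two cases of Theorem 3.4. In case (1), the set where $\kappa(\nu(x))=0$ lies in countably many $C^1$ curves, because $\nabla\theta\ne0$. It is therefore $\mu$-null, and so it is $\sigma_t$-null for almost every $t$. In case (2) we have $\kappa(\nu)>0$, because the projection of $\mu$ along a side is a Bernoulli measure with weights $1/3,2/3$, which is singular. $\Box$

\section{Rational cuts}

Let $K=\SG$, and let $\Omega=H(\nu,t)\neq\emptyset$ with $\nu$ rational. Join two cut $n$-cells if they share a vertex that belongs to $\Omega$. We call the resulting connected classes of cut cells the \emph{clusters} of level $n$.

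\textbf{Lemma 8.1.} \emph{For each $n$, the sets $\Omega_w$, $w\in A_n(\Omega)$, take at most $C$ different values. For infinitely many $n$, every cluster of level $n$ has at most $C$ cells. Here $C$ depends only on $\nu$.}

\emph{Proof.} We have $\Omega_w=H(\nu,2^n(t-a_w\cdot\nu))$, and for a cut cell the second argument lies in $[-T,T]$. The vectors $2^n(a_w-a_{w'})$ belong to $\mathbb Z(q_1-q_0)+\mathbb Z(q_2-q_0)$. The image of this lattice under $x\mapsto x\cdot\nu$ is discrete, since $\nu$ is rational. This proves the first assertion. For the second there are three cases.

Suppose that $\nu$ is not normal to a side. On a cluster of level $n$ we have $|x\cdot\nu-t|\le C2^{-n}$. At two vertices of an $(n-k)$-cell, the values of $x\cdot\nu$ differ by at least $c2^{k-n}$. So for a large fixed $k$, no cluster contains two vertices of one $(n-k)$-cell. Being path connected, a cluster then contains at most one point of $V_{n-k}$. It lies in at most two $(n-k)$-cells, and has at most $2\cdot3^k$ cells.

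Suppose that $\nu$ is the outer normal of a side, say $q_1q_2$. The only vertex of a cut cell $K_w$ that lies in $\Omega$ is $F_wq_0$. Distinct cells have distinct such vertices, so all clusters are single cells.

Suppose that $\nu$ is the inner normal of $q_1q_2$. If there are cut cells, the line has relative height $\sum_ku_k2^{-k}\in(0,1]$ above $q_1q_2$, where we use the binary expansion with infinitely many ones. When $u_n=1$, every cut $n$-cell is the top subcell of its parent. Its two lower vertices are shared with full cells, and its top vertex is not in $\Omega$. So the clusters of level $n$ are single cells. $\Box$

\emph{Proof of Theorem 3.6(1).} Let $n$ be one of the levels given by Lemma 8.1. Let $\Lambda\in5^jI$, with $I$ as in Lemma 2.2 and $j$ to be chosen independently of $n$. Write $\ind$ for the negative index of a quadratic form. The number of eigenvalues of $\Omega$ less than $5^n\Lambda$ is the index on $\F_\Omega$ of
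$$\sum_{|w|=n}\big(\E(u\circ F_w)-\Lambda\|u\circ F_w\|^2\big).$$
On each full cell, split $u$ into a solution of the eigenvalue equation and a function vanishing at the three vertices. This splitting is orthogonal for the form. Hence the index equals the number of full cells times $\rho^0(\Lambda)$, which is constant on $5^jI$, plus $\ind Q(\Lambda,D(\Lambda))$. Here, for a symmetric $3\times3$ matrix $A$,
$$Q(\Lambda,A)[u]=\sum_{K_w\ \rm cut}\big(\E(u\circ F_w)-\Lambda\|u\circ F_w\|^2\big)+\sum_{K_w\ \rm full}A[u\circ F_w|_{V_0}].$$
This form acts on the restrictions of the functions in $\F_\Omega$ to the union of $V_n$ and the cut cells, a space that does not depend on $\Lambda$.

If $A=a\,\Id$, the form is a direct sum. There is one summand for each cluster, and a summand $2a\,u(y)^2$ for each vertex $y$ common to two full cells. The summand of a cluster is determined by its sets $\Omega_w$, the pattern of shared vertices, and which of its vertices lie in $V_0$. By Lemma 8.1, the summands therefore fall into a bounded number of types. Imposing zero values at the vertices shows that each summand has index at most $C(\rho^0(\Lambda)+3)$. So the sum of the indices, taken once for each type, is at most $C_13^j$, where $C_1$ is an integer independent of $n$, $j$ and $a$.

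Divide $5^jI$ into $p=2C_13^j+3$ equal parts by points $\Lambda_0<\cdots<\Lambda_p$. By Lemma 2.2,
$$D(\Lambda_i)-D(\Lambda_{i+1})\ge c(5/9)^j\,\Id,$$
while each $D(\Lambda_i)$ is within $C2^{-j}$ of a scalar matrix. Since $1/2<5/9$, we can fix $j$ and numbers $\zeta_i$ such that $D(\Lambda_i)\ge\zeta_i\Id\ge D(\Lambda_{i+1})$ for $0\le i<p$.

The forms $Q_i=Q(\Lambda_i,\zeta_i\Id)$ decrease with $i$, summand by summand. By the pigeonhole principle, there is an $i$ with $1\le i\le p-2$ such that every type has the same index in $Q_{i-1}$ and in $Q_{i+1}$. Then $\ind Q_{i-1}=\ind Q_{i+1}$, and
$$Q_{i-1}\ge Q(\Lambda_i,D(\Lambda_i))\ge Q(\Lambda_{i+1},D(\Lambda_{i+1}))\ge Q_{i+1}.$$
So the two middle forms have the same index, and $\Omega$ has no eigenvalue in $[5^n\Lambda_i,5^n\Lambda_{i+1})$. The ratio of the endpoints is at least $1+c/p$, and $n$ can be arbitrarily large. $\Box$

\emph{Proof of Theorem 3.6(2).} Let $x\in(0,1)$ not be a dyadic rational. Let $x_n$ be the fractional part of $2^nx$, and $z_n$ the number of ones among the first $n$ binary digits of $x$. If the first digit is $0$, then $\Omega_x$ is a contracted copy of $\Omega_{x_1}$, and $\Rem(\Omega_x,5\lambda)=\Rem(\Omega_{x_1},\lambda)$. If it is $1$, then (\ref{one}) gives $\Rem(\Omega_x,5\lambda)=2\Rem(\Omega_{x_1},\lambda)+O(1)$. By induction,
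\begin{equation}\label{horiz}
|\Rem(\Omega_x,5^n\lambda)-2^{z_n}\Rem(\Omega_{x_n},\lambda)|\le C_02^{z_n}\quad\mbox{for all }\lambda>0 .
\end{equation}

For $U=\Omega_1$, which has full measure, the right side of (\ref{stielt}) is at least $c2^j-C$. So there is a $\Lambda$ with $\Rem(\Omega_1,\Lambda)\ge C_0+2$. Since $\Omega_y\subset\Omega_1$ and $\mu(\Omega_y)\to1$ as $y\to1$, we have $\Rem(\Omega_y,\Lambda)\ge C_0+1$ for $y$ near $1$. For almost every $x$ the sequence $x_n$ is dense. Thus $\Rem(\Omega_x,5^n\Lambda)\ge2^{z_n}$ for infinitely many $n$. On the other hand, (\ref{horiz}) gives $|\Rem(\Omega_x,5^n\lambda)|\le C2^{z_n}$ for all $n$ and $1\le\lambda\le5$.

Suppose that the asymptotic formula held. Then $2^{z_n}\le C5^{n\theta}$ for infinitely many $n$, and $2^{z_n}\ge c5^{n\theta}$ for all large $n$. For almost every $x$ we have $z_n/n\to1/2$ and $\liminf(z_n-n/2)=-\infty$. The first bound then gives $5^\theta\ge\sqrt2$, and the second gives $5^\theta<\sqrt2$. This is a contradiction. $\Box$

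\section{Further discussion}

Three questions are left open by our arguments.

We have not shown that Theorem 1.1 holds for every radius. By Theorem 3.2, the two-term formula for a given circle would follow from a purely geometric statement, the Minkowski measurability of its intersection with $\SG$.

Theorem 3.1 gives the sign of the mean of $B(\nu,\cdot)$. We do not know whether $B$ itself is positive. By (\ref{decr}), $b(\nu,\cdot)$ decreases strictly across every gap of $\SG$ when $\kappa(\nu)>0$, so the upper ends of the gaps are the natural places to test this.

For half-planes, Theorem 3.6 gives spectral gaps in every rational direction. Theorem 3.5 excludes them, for almost every position of the line, whenever $\mu_\nu$ is absolutely continuous. The irrational directions with singular projection, if there are any, are not covered. We expect that they behave like the other irrational directions.

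\textbf{Conjecture 9.1.} \emph{Let $\nu$ be any irrational direction. Then $\lambda_{k+1}/\lambda_k\to1$ on $H(\nu,t)$ for almost every $t$ such that the line $x\cdot\nu=t$ meets $\SG$.}

\end{document}
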